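\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\ob}{\mathbf{0}}
\newcommand{\dhh}{\mathrm{dh}}
\newcommand{\dS}{\mathrm{dS}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}

\title{An elementary passage from quantum\\ to $p$-adic and real Grassmannians}
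\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onn proved that, over every local field, the minimal idempotents in the Hecke
algebra of a Grassmannian are limits of multivariable little $q$-Jacobi
polynomials. We give an elementary proof. In the non-Archimedean case, the
theory of Macdonald and Hall polynomials is replaced by a sum over a Young
diagram, taken once by rows and once by columns, and by a short induction on
leading monomials. In the Archimedean case the limit reduces to a Riemann sum.
In both cases the convergence is uniform on the whole space of relative
positions.
\end{abstract}

\section{Introduction}

The maximal compact subgroup $K$ of $\GL_n(\F)$ is a Lie group when the local
field $\F$ is $\R$ or $\C$, and a profinite group otherwise. In spite of this
difference, its action on the Grassmannian $X$ of $m$-dimensional subspaces of
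$\F^n$, with $1\le m\le n/2$, has the same shape at all places. The space
$L^2(X)$ is a sum of pairwise inequivalent irreducible representations
$\Uc_\la$, labeled by the partitions with at most $m$ parts \cite{JC,Hill}.
The kernels $e_\la$ of the projections onto the $\Uc_\la$ are the minimal
idempotents of the Hecke algebra.

Onn \cite{Onn} explained the common labeling by means of the multivariable
little $q$-Jacobi polynomials $E^q_\la$, which occur as spherical functions on
quantum Grassmannians \cite{DS}. His theorem says that $E^q_\la$ tends to
$e_\la$, where $q\to1$ for Archimedean fields and $q\to0$ for the others, and
that the orthogonality measures converge as well. We reprove these two
statements as Theorems \ref{thm:idempotents} and \ref{thm:measures}.

Both $\{E^q_\la\}$ and $\{e_\la\}$ come from a Gram--Schmidt process, so one has
to compare two measures and two flags of function spaces. The difficulty is the
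flag at $q=0$. A polynomial is evaluated there at the points
$x_i=q^{\mu_i}t^{m-i}$, and the limit of a fixed polynomial only remembers which
$\mu_i$ are zero. One must find combinations with enough cancellation to detect
all of $\mu$, and at the same time control their leading terms. We treat these
two tasks separately.
\begin{itemize}
\item The power sums of the $x_i$ are affine functions of the power sums of
$z_j=q^{j-1}t^{-\mu'_j}$. In the variables $z_j$ no cancellation is needed: a
rescaled monomial symmetric function tends to its first term, and that term
counts homomorphisms between two modules (Lemma \ref{lem:columns}).
\item A symmetric polynomial of degree at most $|\la|$ which vanishes at all
$\mu\ne\la$ with $|\mu|\le|\la|$, but not at $\la$, automatically has leading
monomial $\xb^\la$ in the graded reverse lexicographic order
(Lemma \ref{lem:leading}).
\end{itemize}

Apart from textbook facts, we quote only the descriptions of the objects that
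the theorem compares: Theorems \ref{thm:arch}, \ref{thm:nonarch} and
\ref{thm:quantum}. These fix the meaning of the label $\la$, are also the
starting point of \cite{Onn}, and say nothing about the limits in $q$. No
result proved in \cite{Onn} is used.

\subsection{Related works}

The case $m=1$ is due to Haran \cite{Haran}; Koornwinder and Onn \cite{KO} gave
another proof. For $m>1$ the only earlier proof known to us is that of
\cite{Onn}. It obtains the flag from the interpolation Macdonald polynomials,
using Okounkov's binomial formula \cite{Ok}, Lassalle's formula for generalized
binomial coefficients in terms of skew Macdonald functions \cite{La}, and the
relation between Hall--Littlewood and Hall polynomials. It obtains the measure
by counting lifts of submodules one level at a time and comparing with Aomoto's
evaluation of the $q$-Selberg sum \cite{Ao}. For the Archimedean limit it
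refers to Stokman and Koornwinder \cite{St1,SK}. None of these tools is needed
below. We do keep Onn's plan of passing to the limit in the Gram--Schmidt
process, and his intermediate basis, which we construct differently.

Our ingredients have antecedents. The exchange of rows and columns in power
sums is familiar from shifted symmetric functions \cite{KeO,Ok}, and it
corresponds to Macdonald's automorphism $\omega_{q,t}$ \cite[Ch.~VI]{Mac}. The
induction in Lemma \ref{lem:leading} is the one by which Knop and Sahi
\cite{KS,Kn,Sa} construct interpolation polynomials; we follow the leading
monomial through it. Passing between numbers of homomorphisms and numbers of
submodules is standard in work on the Cohen--Lenstra heuristics, see for example
\cite{DJ}. The proof of Proposition \ref{prop:measure} adapts the cokernel count
of Friedman and Washington \cite{FW}; for related computations see
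\cite{VP,BKL}. What we add is the observation that these elementary devices
suffice for the whole theorem.

\subsection{Organization of the paper and notations}

Section \ref{sec:grass} introduces the Archimedean, non-Archimedean and quantum
objects. Section \ref{sec:interp} proves the limit theorems, and Section
\ref{sec:example} illustrates the construction in low degree.

Put $N=n-2m\ge0$. Let $\La_m$ be the set of partitions
$\la=(\la_1\ge\dots\ge\la_m\ge0)$, and let $\hat\La_m$ be the compact set
obtained by allowing parts equal to $\infty$. Write $|\la|=\sum\la_i$ and
$\la'_j=\#\{i:\la_i\ge j\}$. Inclusion of diagrams is denoted by $\subseteq$.
We write $\nu\preceq\la$ if $\nu_1+\dots+\nu_k\le\la_1+\dots+\la_k$ for all $k$;
equal weights are not required. The algebra of real symmetric polynomials in
$\xb=(x_1,\dots,x_m)$ is $\Ac_m$, and $M_\la$ is its monomial basis. The symbol
$\propto$ means equality up to a positive factor which does not depend on the
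point of evaluation.

Exponent vectors are totally ordered by the graded reverse lexicographic order:
\[
\nu<\la\iff
\begin{array}{l}
|\nu|<|\la|,\ \text{ or}\\
|\nu|=|\la|\text{ and }\nu_i>\la_i\text{ at the last index where they differ.}
\end{array}
\]
This order is compatible with addition, has finite initial segments, and refines
both $\subseteq$ and $\preceq$ on $\La_m$. The \emph{leading exponent} of a
nonzero polynomial is the largest exponent occurring in it. Sorting a vector
into non-increasing order does not decrease it. Hence the leading exponent of a
symmetric polynomial is a partition, and that of $M_\la$ is $\la$.

\section{The Grassmann representation}\label{sec:grass}

Let $\Om^\F$ be the space of $K$-orbits in $X\times X$, let $\dhh$ be the image
in $\Om^\F$ of the invariant probability measure, and let $\ob$ be the diagonal
orbit. The kernels $e_\la$ are continuous functions on $\Om^\F$. They are real,
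because they are Hermitian and because $(V,W)$ and $(W,V)$ always lie in the
same orbit. Composing two projections and evaluating on the diagonal gives
\begin{equation}\label{eq:orth}
\int e_\la e_\nu\,\dhh=\delta_{\la\nu}\,e_\la(\ob),
\qquad e_\la(\ob)=\dim\Uc_\la>0 .
\end{equation}

\subsection{Archimedean theory}

Let $r=[\F:\R]\in\{1,2\}$. The squared sines of the principal angles between two
subspaces identify $\Om^\F$ with $\{0\le u_1\le\dots\le u_m\le1\}$, and $\ob$
with the origin.

\begin{thm}[James--Constantine \cite{JC}, Vretare \cite{Vr}]\label{thm:arch}
In these coordinates
\begin{equation}\label{eq:selberg}
\dhh\propto\prod_i u_i^{r(N+1)/2}(1-u_i)^{r/2-1}\prod_{i<j}(u_j-u_i)^r\,
\prod_i\frac{du_i}{u_i},
\end{equation}
and $e_\la$ is a linear combination of the $M_\nu(\ub)$ with $\nu\preceq\la$, in
which $M_\la$ has a nonzero coefficient.
\end{thm}

\subsection{Non-Archimedean theory}

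Let $\OO$ be the ring of integers, $\wp$ its maximal ideal, and
$t=|\OO/\wp|^{-1}$. The module of type $\mu\in\hat\La_m$ is
$\OO_\mu=\bigoplus_i\OO/\wp^{\mu_i}$, where an infinite part contributes a
summand $\F/\OO$. Write $\bar V$ for the image in $(\F/\OO)^n$ of a subspace $V$.
The type of $\bar V\cap\bar W$ determines the orbit of $(V,W)$. This identifies
$\Om^\F$ with $\hat\La_m$, and $\ob$ with $(\infty,\dots,\infty)$; see
\cite[\S2.1 and \S5]{BO}, where one works with the $\wp^k$-torsion of these
modules and lets $k\to\infty$.

\subsubsection{Idempotents}

For $\la\in\La_m$ let $c_\la(\mu)$ be the number of submodules of type $\la$ in
$\OO_\mu$. It is a locally constant function on $\hat\La_m$. It equals $1$ at
$\mu=\la$ and vanishes unless $\la\subseteq\mu$. The idempotents are labeled by
means of these functions, which form the \emph{cellular basis}.

\begin{thm}[Hill \cite{Hill}, Bader--Onn {\cite[\S2.2 and \S5]{BO}}]
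\label{thm:nonarch}
The idempotent $e_\la$ is a linear combination of the $c_\nu$ with
$\nu\subseteq\la$, in which $c_\la$ has a nonzero coefficient.
\end{thm}

We shall also use the functions
\begin{equation}\label{eq:hom}
h_\nu(\mu)=|\Hom(\OO_\nu,\OO_\mu)|=t^{-\sum_{i,k}\min(\nu_i,\mu_k)}
=t^{-\sum_j\nu'_j\mu'_j}\qquad(\nu\in\La_m).
\end{equation}
Grouping homomorphisms according to their image gives the invertible triangular
relation
\begin{equation}\label{eq:hc}
h_\nu=\sum_{\la\subseteq\nu}|\Sur(\OO_\nu,\OO_\la)|\,c_\la ,
\end{equation}
where $\Sur$ is the set of surjective homomorphisms.

\subsubsection{Measure}

Put $[k]!=(1-t)\cdots(1-t^k)$. For $\mu\in\La_m$ and $k\ge0$ let
$m_k=\#\{i\le m:\mu_i=k\}$.

\begin{prop}\label{prop:measure}
The measure $\dhh$ is carried by $\La_m$, and
\[
\dhh(\mu)\propto w_0(\mu):=
\frac{t^{\sum_i(N+2i-1)\mu_i}}{[m_0]!\,\prod_{k\ge0}[m_k]!}.
\]
\end{prop}

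\begin{proof}
Take independent Haar distributed vectors $v_1,\dots,v_n\in\OO^m$, and condition
on the event $G$ that they generate $\OO^m$. Let $Y$ be the matrix with rows
$v_i$. The law of its column space $W\in X$ is $K$-invariant. Let
$V=\F^m\times0$, and let $L\subseteq\OO^m$ be generated by $v_{m+1},\dots,v_n$.
As $n-m\ge m$, the index of $L$ is almost surely finite. The matrix $Y$ maps
$(\F/\OO)^m$ isomorphically onto $\bar W$, and the preimage of
$\bar V\cap\bar W$ is the annihilator of $L$, namely $\Hom(\OO^m/L,\F/\OO)$.
Thus the relative position of $V$ and $W$ is the type of $\OO^m/L$.

By Nakayama's lemma, $m$ uniform elements generate $\OO_\mu$ with probability
$s=[m]!/[m_0]!$. This gives the following three facts.
\begin{itemize}
\item There are $s\,t^{-m|\mu|}/|\Aut\OO_\mu|$ submodules $L_0\subseteq\OO^m$
with quotient of type $\mu$.
\item For each of them, $L=L_0$ has unconditioned probability
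$\theta\,t^{(n-m)|\mu|}$. Here $\theta>0$ is the probability that $n-m$ Haar
vectors generate $L_0\simeq\OO^m$, which does not depend on $L_0$.
\item Given $L=L_0$, the event $G$ says that $v_1,\dots,v_m$ generate
$\OO^m/L_0$, and so has probability $s$.
\end{itemize}
Therefore $\dhh(\mu)\propto s^2\,t^{N|\mu|}/|\Aut\OO_\mu|$. It remains to insert
$|\Aut\OO_\mu|=t^{-\sum_i(2i-1)\mu_i}\prod_{k\ge1}[m_k]!$
\cite[II~(1.6)]{Mac}.
\end{proof}

\subsection{Quantum theory}

Let $q,t,a,b\in(0,1)$ and $(\xi)_\infty=\prod_{k\ge0}(1-q^k\xi)$. To
$\mu\in\hat\La_m$ attach the point
\[
q^\mu t^\rho=(x_1,\dots,x_m),\qquad x_i=q^{\mu_i}t^{m-i},\qquad q^\infty=0 .
\]
The \emph{$q$-Selberg measure} $\dS^q$ is the probability measure on the points
with $\mu\in\La_m$ whose masses are proportional to
\begin{equation}\label{eq:weight}
w_q(\mu)=\prod_i(at^{2i-2})^{\mu_i}\frac{(qx_i)_\infty}{(bx_i)_\infty}
\prod_{i<j}\Bigl(1-\frac{x_i}{x_j}\Bigr)
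\frac{(qx_i/tx_j)_\infty}{(tx_i/x_j)_\infty}.
\end{equation}
Since $x_i/x_j\le t$ for $i<j$, these weights are positive and summable. The
value of their sum will play no role.

\begin{thm}[Stokman \cite{St1,St2}]\label{thm:quantum}
The algebra $\Ac_m$ has a basis $\{P^q_\la\}_{\la\in\La_m}$, orthogonal for
$\dS^q$, in which $P^q_\la-M_\la$ is a linear combination of the $M_\nu$ with
$\nu\prec\la$.
\end{thm}

These are the multivariable little $q$-Jacobi polynomials; Stokman's parameters
are our $a/q$ and $b/q$. As in \cite{Onn}, we rescale them so that
$\|E^q_\la\|^2=E^q_\la(\ob)$, where $\ob$ is the origin and the norm is that of
$L^2(\dS^q)$:
\begin{equation}\label{eq:E}
E^q_\la=\frac{P^q_\la(\ob)}{\|P^q_\la\|^2}\,P^q_\la .
\end{equation}
The right side is unchanged if $P^q_\la$ is replaced by a nonzero real multiple.

\section{Interpolation}\label{sec:interp}

\subsection{Definition of the limits}

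From now on $a=t^{N+1}$ and $b=t$. The two limits of \cite{Onn} are the
following.
\begin{itemize}
\item \textbf{$\F$ Archimedean.} Put $t=q^{r/2}$ and let $q\to1$. A polynomial is
regarded as a function on $\Om^\F\subset\R^m$ by restriction.
\item \textbf{$\F$ non-Archimedean.} Put $t=|\OO/\wp|^{-1}$ and let $q\to0$. A
polynomial $f$ is regarded as the function $\mu\mapsto f(q^\mu t^\rho)$ on
$\Om^\F=\hat\La_m$.
\end{itemize}
In either case $\dS^q$ becomes a probability measure on $\Om^\F$, and the value
of a polynomial at $\ob\in\Om^\F$ is its value at the origin.

\subsection{Limits of the measure}

\begin{thm}\label{thm:measures}
For every local field $\F$ and every continuous function $f$ on $\Om^\F$, we
have $\int f\,\dS^q\to\int f\,\dhh$. If $\F$ is non-Archimedean, then moreover
$\sum_\mu|\dS^q(\mu)-\dhh(\mu)|\to0$.
\end{thm}

\begin{proof}
\emph{Non-Archimedean fields.} Fix $\mu$ and let $q\to0$ in \eqref{eq:weight}.
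The infinite products in the numerators tend to $1$. The factor $(tx_i)_\infty$
tends to $1-t^{m-i+1}$ if $\mu_i=0$, and to $1$ otherwise, so
$\prod_i(tx_i)_\infty\to[m_0]!$. The factor indexed by $i<j$ tends to $1$ unless
$\mu_i=\mu_j$. A block of $k$ equal parts contributes the telescoping product
\[
\prod_{1\le i<j\le k}\frac{1-t^{j-i}}{1-t^{j-i+1}}=\frac{(1-t)^k}{[k]!}.
\]
Hence $w_q(\mu)\to(1-t)^mw_0(\mu)$. For $q\le1/2$, every infinite product in a
denominator is at least $\prod_{k\ge0}(1-2^{-k}t)>0$. So $w_q(\mu)$ is at most a
constant times $t^{|\mu|}$, uniformly in such $q$. By dominated convergence,
$w_q\to(1-t)^mw_0$ in $\ell^1(\La_m)$. Normalize and apply Proposition
\ref{prop:measure}.

\emph{Archimedean fields.} Here $t=q$ if $r=2$, and $t^2=q$ if $r=1$. In both
cases the factor of \eqref{eq:weight} indexed by $i<j$ is exactly
$(1-x_i/x_j)^r$. Also $(at^{2i-2})^{\mu_i}\propto x_i^{r(N+1)/2+r(i-1)}$. Thus
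\[
w_q(\mu)\propto D(\xb):=\prod_ix_i^{r(N+1)/2}R(x_i)\prod_{i<j}(x_j-x_i)^r,
\qquad R(\xi)=\frac{(q\xi)_\infty}{(t\xi)_\infty}.
\]
If $r=2$, then $R=1$. If $r=1$, then $R$ is increasing on $[0,1]$, since each of
its factors is, and $R(\xi)R(t\xi)=1/(1-t\xi)$. This gives the first inequality
in
\begin{equation}\label{eq:R}
(1-t\xi)^{-1/2}\le R(\xi)\le\frac{(1-q\xi)^{1/2}}{1-t\xi}\le2(1-q\xi)^{-1/2}
\qquad(0\le\xi\le1).
\end{equation}
The second follows by applying the first to $R(t\xi)$, and the third from
$1-t^2\xi\le2(1-t\xi)$.

For $\ub\in(0,1)^m$, define integers $\mu_i$ by $q^{\mu_i+1}<u_i\le q^{\mu_i}$,
and put $x_i=q^{\mu_i}t^{m-i}$. Let $\Phi_q(\ub)=f(\xb)D(\xb)$ if $\mu$ is a
partition, and $\Phi_q(\ub)=0$ otherwise. Then
\[
|\log q|^m\sum_{\mu\in\La_m}(fD)(q^\mu t^\rho)
=\int_{(0,1)^m}\Phi_q(\ub)\prod_i\frac{du_i}{u_i}.
\]
As $q\to1$ we have $\xb\to\ub$. If the $u_i$ are distinct, then for $q$ near $1$
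the vector $\mu$ is a partition exactly when $u_1<\dots<u_m$. By \eqref{eq:R},
$\Phi_q$ therefore tends almost everywhere to $f$ times the density in
\eqref{eq:selberg}, extended by zero outside $\Om^\F$. Since $qx_i<u_i$, for
$q\ge1/2$ we can bound $|\Phi_q|$ by a constant times
$\prod_iu_i^{1/2}(1-u_i)^{-1/2}$, which is integrable for $\prod_i du_i/u_i$.
Apply dominated convergence, and divide by the same limit for $f=1$.
\end{proof}

\subsection{Limits of functions}

The next three statements concern a non-Archimedean field, so $t$ is fixed. We
first approximate the functions $h_\nu$, paying attention only to degrees.

\begin{lem}\label{lem:columns}
For each $\nu\in\La_m$ there are polynomials $H^q_\nu\in\Ac_m$ of degree at most
$|\nu|$ such that $H^q_\nu(q^\mu t^\rho)\to h_\nu(\mu)$ as $q\to0$, uniformly in
$\mu\in\hat\La_m$.
\end{lem}

\begin{proof}
Let $\xb=q^\mu t^\rho$, and let $z_j=q^{j-1}t^{-\mu'_j}$ for $j\ge1$. For
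$k\ge1$, add up $(q^{j-1}t^{-i})^k$ over the boxes $(i,j)$ of $\mu$, first by rows
and then by columns:
\[
\sum_{i=1}^mt^{-ik}\,\frac{1-q^{k\mu_i}}{1-q^k}
=\sum_{j\ge1}q^{k(j-1)}\,\frac{t^{-k\mu'_j}-1}{1-t^k}.
\]
After summing the geometric series, this reads
\begin{equation}\label{eq:dual}
\sum_{j\ge1}z_j^k=\Pi_k(\xb):=
\frac{1-(1-t^k)(x_1^k+\dots+x_m^k)}{t^{mk}(1-q^k)}.
\end{equation}

Put $\kappa=\nu'$. The monomial symmetric function $M_\kappa(\zb)$ is the sum of
$\zb^\eta$ over the distinct rearrangements $\eta$ of the infinite sequence
$(\kappa_1,\kappa_2,\dots,0,0,\dots)$. It is a linear combination of products of
power sums, each of total degree $|\nu|$. Let $\sigma(\eta)=\sum_j(j-1)\eta_j$.
By \eqref{eq:dual}, there is a polynomial $H^q_\nu\in\Ac_m$ of degree at most
$|\nu|$ such that, for all $\mu$,
\[
H^q_\nu(q^\mu t^\rho)=q^{-\sigma(\kappa)}M_\kappa(\zb)
=\sum_\eta q^{\sigma(\eta)-\sigma(\kappa)}\,t^{-\sum_j\eta_j\mu'_j}.
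\]
The term $\eta=\kappa$ is $h_\nu(\mu)$, by \eqref{eq:hom}. Since $\mu'_j\le m$,
the other terms add up to at most
$t^{-m|\nu|}\sum_{\eta\ne\kappa}q^{\sigma(\eta)-\sigma(\kappa)}$. This power
series does not depend on $\mu$. It converges for $q<1$, because
$\sum_\eta q^{\sigma(\eta)}\le(1-q)^{-|\nu|}$. It has no constant term, because
the non-increasing arrangement is the only one that minimizes $\sigma$. Hence it
tends to $0$.
\end{proof}

Leading terms will be recovered from the following lemma, which holds for all
$q,t\in(0,1)$.

\begin{lem}\label{lem:leading}
If $0\ne f\in\Ac_m$ has leading exponent $\nu$, then $f(q^\mu t^\rho)\ne0$
either for $\mu=\nu$ or for some $\mu\in\La_m$ with $|\mu|<|\nu|$.
\end{lem}

\begin{proof}
We use induction on $m+|\nu|$, the case $m=0$ being trivial. Put
\[
g(x_1,\dots,x_{m-1})=f(tx_1,\dots,tx_{m-1},1)\in\Ac_{m-1}.
\]
The value of $g$ at the point attached to $\mu\in\La_{m-1}$ is the value of $f$
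at the point attached to $(\mu,0)$. The terms of degree $|\nu|$ in $g$ come from
the terms of that degree in $f$ which do not involve $x_m$.

If $\nu_m=0$, it follows that $g$ has leading exponent
$(\nu_1,\dots,\nu_{m-1})$, and we apply the induction hypothesis to $g$.

If $\nu_m>0$, every monomial of degree $|\nu|$ not involving $x_m$ has exponent
larger than $\nu$, and so is absent from $f$. Thus $\deg g<|\nu|$. If $g\ne0$,
the induction hypothesis gives a suitable $\mu$ with $|\mu|<|\nu|$. If $g=0$,
then $x_m-1$ divides $f$, and by symmetry
\[
f(\xb)=f_1(\xb/q)\prod_{i=1}^m(x_i-1),
\]
where $f_1\in\Ac_m$ has leading exponent $\nu-(1^m)$. For $\mu\in\La_m$, the
value $f(q^{\mu+(1^m)}t^\rho)$ is a nonzero multiple of $f_1(q^\mu t^\rho)$, so
we apply the induction hypothesis to $f_1$.
\end{proof}

\begin{prop}\label{prop:cellular}
For each $\la\in\La_m$ and all small $q$ there is a polynomial
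$C^q_\la\in\Ac_m$ with leading exponent $\la$, such that
$C^q_\la(q^\mu t^\rho)\to c_\la(\mu)$ as $q\to0$, uniformly in
$\mu\in\hat\La_m$.
\end{prop}

\begin{proof}
Let $I=\{\mu\in\La_m:|\mu|\le|\la|\}$. The matrix $(c_\nu(\mu))_{\nu,\mu\in I}$ is
unitriangular, so $(h_\nu(\mu))_{\nu,\mu\in I}$ is invertible by \eqref{eq:hc}.
By Lemma \ref{lem:columns}, for small $q$ there is then a unique combination
$C^q_\la$ of the $H^q_\nu$, $\nu\in I$, with
\begin{equation}\label{eq:delta}
C^q_\la(q^\mu t^\rho)=\delta_{\la\mu}\qquad(\mu\in I),
\end{equation}
and its coefficients converge as $q\to0$. Consequently $C^q_\la$ converges
uniformly to the unique combination of the $h_\nu$, $\nu\in I$, which takes the
values $\delta_{\la\mu}$ on $I$. By \eqref{eq:hc}, $c_\la$ is such a combination.

Let $\nu$ be the leading exponent of $C^q_\la$. Then $|\nu|\le|\la|$, so by
\eqref{eq:delta} the polynomial vanishes at every $\mu$ with $|\mu|<|\nu|$. By
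Lemma \ref{lem:leading} it does not vanish at $\nu$, and \eqref{eq:delta} forces
$\nu=\la$.
\end{proof}

We can now prove the main theorem at all places at once.

\begin{thm}\label{thm:idempotents}
For every local field $\F$ and every $\la\in\La_m$, the polynomial $E^q_\la$
converges to the idempotent $e_\la$, uniformly on $\Om^\F$.
\end{thm}

\begin{proof}
For the finitely many partitions $\nu\le\la$, put
\[
(F^q_\nu,f_\nu)=
\begin{cases}
(M_\nu,M_\nu)&\text{if $\F$ is Archimedean,}\\
(C^q_\nu,c_\nu)&\text{if $\F$ is non-Archimedean.}
\end{cases}
\]
In both cases $F^q_\nu$ has leading exponent $\nu$ and converges uniformly to the
continuous function $f_\nu$. Together with Theorem \ref{thm:measures} this gives
\begin{equation}\label{eq:gram}
\int F^q_\nu F^q_\kappa\,\dS^q\longrightarrow\int f_\nu f_\kappa\,\dhh .
\end{equation}

By Theorem \ref{thm:arch} or Theorem \ref{thm:nonarch}, the families $\{f_\nu\}$
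and $\{e_\nu\}$ are related by an invertible matrix which is triangular for $<$.
In view of \eqref{eq:orth}, the $f_\nu$ are linearly independent in
$L^2(\dhh)$, and the function
\[
Q=f_\la-\sum_{\nu<\la}s_\nu f_\nu
\]
which is orthogonal to all $f_\nu$ with $\nu<\la$ is a nonzero multiple of
$e_\la$. In the same way, $\{F^q_\nu\}$ and $\{P^q_\nu\}$ are triangularly
related, since they have the same leading exponents. By Theorem
\ref{thm:quantum}, the polynomial
\[
Q^q=F^q_\la-\sum_{\nu<\la}s_\nu(q)F^q_\nu
\]
which is $\dS^q$-orthogonal to all $F^q_\nu$ with $\nu<\la$ is a nonzero multiple
of $P^q_\la$.

The $s_\nu(q)$ solve a linear system whose entries are the left sides of
\eqref{eq:gram}. The limiting system is nonsingular and has solution $s_\nu$.
Hence $s_\nu(q)\to s_\nu$. It follows that $Q^q\to Q$ uniformly, in particular
at $\ob$, and that $\int(Q^q)^2\,\dS^q\to\int Q^2\,\dhh>0$. Finally, by
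\eqref{eq:E} and \eqref{eq:orth},
\[
E^q_\la=\frac{Q^q(\ob)}{\int(Q^q)^2\,\dS^q}\,Q^q
\;\longrightarrow\;\frac{Q(\ob)}{\int Q^2\,\dhh}\,Q=e_\la .\qedhere
\]
\end{proof}

\begin{rem}
Evaluation at $\ob$ gives $E^q_\la(\ob)\to\dim\Uc_\la$ for every local field.
This is the limit from which Onn and Stokman \cite{OS} derive their dimension
formulas.
\end{rem}

\begin{rem}
By Lemma \ref{lem:leading}, condition \eqref{eq:delta} determines $C^q_\la$ among
the symmetric polynomials of degree at most $|\la|$. So $C^q_\la$ is the
normalized interpolation Macdonald polynomial used in \cite{Onn}, and
Proposition \ref{prop:cellular} also recovers the limit of these polynomials
found there.
\end{rem}

\section{Example}\label{sec:example}

Let $\F$ be non-Archimedean, let $m\ge2$, and write $y_j=t^{-\mu'_j}$. In degrees
one and two, the polynomials of Lemma \ref{lem:columns} and their values at
$q^\mu t^\rho$ are
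\begin{align*}
H^q_{(1)}&=\Pi_1=y_1+qy_2+\cdots,\\
H^q_{(1,1)}&=\Pi_2=y_1^2+q^2y_2^2+\cdots,\\
H^q_{(2)}&=(\Pi_1^2-\Pi_2)/2q=y_1y_2+qy_1y_3+\cdots.
\end{align*}
The last line shows the cancellation which makes the second column of $\mu$
visible at $q=0$. The polynomial $H^q_{(1,1)}$ has leading exponent $(2)$ rather
than $(1,1)$. Thus Lemma \ref{lem:columns} alone controls only the filtration by
degree, and the full flag is supplied by the interpolation step
\eqref{eq:delta}. In degree one that step gives
\[
C^q_{(1)}(\xb)=\sum_{i=1}^m\frac{t^{m-i}-x_i}{t^{m-1}(1-q)},\qquad
C^q_{(1)}(q^\mu t^\rho)=\sum_{i=1}^mt^{1-i}\,\frac{1-q^{\mu_i}}{1-q}
\;\longrightarrow\;\sum_{i=1}^{\mu'_1}t^{1-i}.
\]
The limit is the number of lines in the $\wp$-torsion of $\OO_\mu$, which is
$c_{(1)}(\mu)$.

\end{document}
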